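# The height of the first Pontryagin class of the moduli space of stable bundles over a Riemann surface

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Let $\Sigma$ be a compact Riemann surface of genus $g\geq 2$, let $n\geq 2$ and $d$ be coprime integers, and let $\mathcal M=\mathcal M(n,d)$ be the moduli space of stable bundles on $\Sigma$ of rank $n$ with a fixed determinant of degree $d$. It is a closed manifold of real dimension $2(n^2-1)(g-1)$, which Narasimhan and Seshadri [NS] identified with a space of unitary representations. Its cohomology has generators due to Newstead [N] in rank two and to Atiyah and Bott [AB] in general. The pairings between them were computed by Thaddeus [T] in rank two and by Jeffrey and Kirwan [JK] in general. Here we ask which of the standard characteristic classes of the smooth manifold $\mathcal M$ are non-zero.

In rank two the answer is known. The total Pontryagin class is $(1+\beta)^{2g-2}$ for a single class $\beta$ of degree four [N], and $\beta^{g-1}\neq0$ while $\beta^g=0$ [T, K]. In higher rank, put
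$$N=\tfrac12\,n(n-1)(g-1).$$
Earl and Kirwan [EK], and independently Jeffrey and Weitsman [JW], proved that the ring generated by the Pontryagin classes is zero above degree $4N$ and non-zero in degree $4N$. The vanishing in rank three is due to Earl [E].

The non-zero class exhibited in [EK] is a power of a discriminant. For $n\geq3$ the ring is not generated by one element, so this does not say how many powers of $p_1$ survive, nor which of the obstructions to immersing $\mathcal M$ in Euclidean space are non-zero. We have not found an answer to either question for general $n$ in the literature, and we answer both for all $n$, $d$ and $g$. Cohomology has real coefficients throughout.

**THEOREM 1.** *The class $p_1(\mathcal M)^k$ is non-zero if and only if $k\leq N$. Moreover $p_1(\mathcal M)^N$ spans the degree $4N$ part of the Pontryagin ring.*

For comparison, the absence of relations in low degrees [AB] gives a lower bound for this height which is only linear in $n$.

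Write $p(\mathcal M)^{-1}=\sum_k\bar p_k$, where $\bar p_k\in H^{4k}(\mathcal M)$ are the dual Pontryagin classes, and put
$$q=\dim_{\mathbf R}\mathcal M+2N=(n-1)(3n+2)(g-1).$$

**THEOREM 2.** *The class $\bar p_k$ is non-zero if and only if $k\leq N$. Consequently $\mathcal M$ has no smooth immersion in $\mathbf R^{q-1}$ and no smooth embedding in $\mathbf R^{q}$.*

For the associated complex character variety, the same classes determine the holomorphic embedding dimension up to a factor which tends to $1$ as $n\to\infty$ (Corollary 11).

Let $\Theta$ be the ample generator of the Picard group of $\mathcal M$. The Hilbert polynomial $\chi(\mathcal M,\Theta^l)$ gives the Verlinde numbers when $l\geq0$, and $l=-1$ corresponds to the critical level.

**THEOREM 3.** *The polynomial $\chi(\mathcal M,\Theta^l)$ vanishes at $l=-1$ to order exactly $(n-1)(g-1)$.*

In each theorem the vanishing follows from [EK], and the new content is the non-vanishing. All three non-vanishing statements come from one result. To state it, let
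$$\mathbf t=\{X\in\mathbf R^n: X_1+\cdots+X_n=0\}$$
with its Euclidean inner product. Restrict a universal bundle $V$ on $\mathcal M\times\Sigma$ to $\mathcal M\times\{\mathrm{pt}\}$, and let $x_1,\dots,x_n$ be the Chern roots of the restriction. A symmetric polynomial $P$ on $\mathbf t$ defines a class $[P]\in H^*(\mathcal M)$, of twice its degree, by the substitution
$$X_i=x_i-\tfrac1n(x_1+\cdots+x_n).$$
This class does not depend on the choice of $V$.

Call $P$ a *moment form* of degree $2k$ if
$$P(X)=\int_{\mathbf t}\langle\lambda,X\rangle^{2k}\,d\pi(\lambda)\tag{1}$$
for a positive measure $\pi$ with $\int|\lambda|^{2k}d\pi<\infty$. For example, any sum of $2k$-th powers of real linear forms is a moment form. Such forms are studied in [Re].

**THEOREM 4.** *Let $P$ be a non-zero symmetric moment form of degree $2k$. Then $[P]\neq0$ if and only if $k\leq N$.*

The proof uses the formula of [JK] to express a pairing with $[P]$ as an iterated residue. Each residue is a divided difference, and because every root occurs to an even power in the denominator, each divided difference has even order. The iterated residue of $\langle\lambda,X\rangle^{2k}$ then turns out to be the integral of a square.

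The ingredients have the following antecedents. Iterated residues of this kind compute volumes of flow polytopes [BV]. We need their polynomial continuation to parameters for which the polytope does not exist, as with the twisted cubes of [GK]. The use of a divided difference of even order to obtain a sign is familiar from proofs of Hunter's theorem [H] on complete symmetric polynomials. Writing Segre classes or $\hat A$-classes as averages of even powers is a device used in hyperkähler and quaternion-Kähler geometry [FWWZ, DGLS], where the sign comes from a pointwise property of the curvature.

We do not determine the heights of the Atiyah–Bott generators $a_r$ for $r\geq3$. Nor do we claim that the immersion bound in Theorem 2 is optimal, since there may be further obstructions.

## 2 Classes of top degree as iterated residues

For $2\leq r\leq n$, the Künneth components of the $r$-th Chern class of the formal bundle $V\otimes(\det V)^{-1/n}$ are classes
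$$a_r\in H^{2r}(\mathcal M),\qquad b_r^j\in H^{2r-1}(\mathcal M)\quad(1\leq j\leq 2g),\qquad f_r\in H^{2r-2}(\mathcal M).$$
They generate $H^*(\mathcal M)$ [AB]. In particular $f_2$ spans $H^2(\mathcal M)$. The class $a_r$ corresponds to the $r$-th elementary symmetric polynomial, so the classes $[P]$ are exactly the polynomials in $a_2,\dots,a_n$.

Use the simple roots $Y_i=X_i-X_{i+1}$, for $1\leq i\leq n-1$, as coordinates on $\mathbf t$, and put
$$\mathcal D(X)=\prod_{i<j}(X_i-X_j),\qquad \eta_0=[\mathcal D^{2g-2}]\in H^{4N}(\mathcal M).$$
We abbreviate $\mathrm{Res}_{Y_1=0}\cdots\mathrm{Res}_{Y_{n-1}=0}$ to $\mathrm{Res}$. The residue in $Y_{n-1}$ is taken first, with the other variables held fixed.

We need two known results. The first is the case of the Jeffrey–Kirwan formula which involves only $f_2$ and the $a_r$.

**THEOREM 5** ([JK, Theorems 8.1 and 9.12]). *There are a non-zero constant $C$ and linear forms $\gamma_w$ on $\mathbf t$, indexed by $w\in S_{n-1}$, such that for every symmetric polynomial $P$*
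$$\int_{\mathcal M}[P]\exp f_2=C\sum_{w\in S_{n-1}}\mathrm{Res}\ \frac{P(X)\,e^{\gamma_w(X)}}{\mathcal D(X)^{2g-2}\prod_{i=1}^{n-1}(1-e^{-Y_i})}.$$

**THEOREM 6** (Earl and Kirwan [EK]).

*(i) If $P$ is symmetric and homogeneous of degree greater than $2N$, then $[P]=0$.*

*(ii) Suppose that a monomial in the generators has $u$ factors of type $b$, $v$ factors of type $f$, and any number of factors of type $a$. Then its integral over $\mathcal M$ is zero unless $u+2v\geq2(n-1)(g-1)$.*

Part (i) is Theorem 7 of [EK]. Part (ii) is established in the proof of Proposition 8 of that paper. There every $f_r$ is multiplied by a parameter $\epsilon$, and the generating function for the pairings is shown to be divisible by $\epsilon^{(n-1)(g-1)-u/2}$.

It is convenient to treat $\mathrm{Res}$ as an integral. Let $\Gamma$ be the torus $|Y_i|=3^{-i}$, $1\leq i\leq n-1$. Suppose that $F$ is holomorphic on the polydisc $|Y_i|<2\pi$ and that $Q$ is a product of roots $X_i-X_j=Y_i+\cdots+Y_{j-1}$. Then
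$$\mathrm{Res}\,\frac FQ=\frac1{(2\pi\sqrt{-1})^{n-1}}\int_\Gamma\frac FQ\,dY_1\cdots dY_{n-1}.\tag{2}$$
Indeed, when $Y_1,\dots,Y_{n-2}$ lie on their circles, the only positive root which can vanish in the disc $|Y_{n-1}|\leq3^{-(n-1)}$ is $Y_{n-1}$. The residue there is a function of the same kind in one variable fewer, and (2) follows by induction.

The torus $\Gamma$ is preserved by multiplication by scalars of modulus one. Hence only the homogeneous component of $F/Q$ of degree $-(n-1)$ contributes to (2).

For any polynomial $P$ on $\mathbf t$ define
$$\Lambda(P)=\mathrm{Res}\ \frac{P}{\mathcal D^{2g-2}\,Y_1\cdots Y_{n-1}}.$$

**PROPOSITION 7.** *We have $\int_{\mathcal M}\eta_0f_2^{(n-1)(g-1)}\neq0$. If $P$ is symmetric and homogeneous of degree $2N$, then*
$$[P]=\Lambda(P)\,\eta_0.$$

The first assertion is [EK, Proposition 9].

**Proof:** The function $e^{\gamma_w}\prod_iY_i/(1-e^{-Y_i})$ is holomorphic on the polydisc and takes the value $1$ at the origin. The quotient $P/\mathcal D^{2g-2}$ is homogeneous of degree zero. So Theorem 5 gives
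$$\int_{\mathcal M}[P]\exp f_2=C\,(n-1)!\,\Lambda(P).\tag{3}$$
Since $\dim_{\mathbf R}\mathcal M-4N=2(n-1)(g-1)$, only the power $f_2^{(n-1)(g-1)}$ contributes on the left. As $\Lambda(\mathcal D^{2g-2})=1$, the first assertion follows.

Now let $\zeta=[P]-\Lambda(P)\eta_0$, and let $\xi$ be a monomial of degree $2(n-1)(g-1)$ in the generators. Suppose that $\xi$ has $t$, $u$ and $v$ factors of types $a$, $b$ and $f$ respectively. These factors have degrees at least $4$, $3$ and $2$, so
$$4t+3u+2v\leq2(n-1)(g-1).$$
The class $\zeta$ is a polynomial in the $a_r$. By Theorem 6(ii), $\int_{\mathcal M}\zeta\xi$ therefore vanishes unless $t=u=0$ and $v=(n-1)(g-1)$. In that case $\xi=f_2^{(n-1)(g-1)}$, and the integral vanishes by (3). Poincaré duality gives $\zeta=0$. $\Box$

## 3 Moment forms: Proof of Theorem 4

To reach degrees below $2N$ we allow each root its own even multiplicity. Let $\mu=(\mu_{ij})_{1\leq i<j\leq n}$ be a collection of non-negative integers, and put
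$$k_i=\sum_{j>i}\mu_{ij},\qquad|\mu|=\sum_{i=1}^{n-1}k_i,\qquad Q_\mu=\prod_{i<j}(X_i-X_j)^{2\mu_{ij}}.$$
For an entire function $F$ on $\mathbf t\otimes\mathbf C$ define
$$\Lambda_\mu(F)=\mathrm{Res}\ \frac{F}{Q_\mu\,Y_1\cdots Y_{n-1}}.$$
Say that $\mu$ is *admissible* if either $k_i=0$ for all $i\geq2$, or $\mu_{1j}>0$ for all $j\geq 2$.

**PROPOSITION 8.** *For every $\mu$ and every $\lambda\in\mathbf t$,*
$$\Lambda_\mu\big(\langle\lambda,X\rangle^{2|\mu|}\big)\geq0.$$
*The inequality is strict if $\mu$ is admissible and $\lambda_1\neq0$.*

**Proof:** Put $z_i=X_i-X_n=Y_i+\cdots+Y_{n-1}$, so that $z_n=0$. Since $\sum_i\lambda_i=0$, we have $\langle\lambda,X\rangle=\sum_i\lambda_iz_i$.

For each $i\leq n-1$ form a list of $2k_i+1$ indices
$$j(i,0),\ j(i,1),\ \dots,\ j(i,2k_i).$$
Its first entry is $i+1$, and this is followed by every $j>i$ repeated $2\mu_{ij}$ times. Then
$$Q_\mu\,Y_1\cdots Y_{n-1}=\prod_{i=1}^{n-1}\ \prod_{a=0}^{2k_i}\big(z_i-z_{j(i,a)}\big).$$

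Let $\Delta_i$ be the simplex
$$\Big\{(s_{i,0},\dots,s_{i,2k_i}):\ s_{i,a}\geq0,\ \sum_as_{i,a}=1\Big\}$$
with the measure $ds_{i,1}\cdots ds_{i,2k_i}$. When $k_i=0$ it is a point of mass one. On $\Delta=\Delta_1\times\cdots\times\Delta_{n-1}$ define real polynomial functions $\sigma_{ij}$ and, recursively, $\tau_j$ by
$$\sigma_{ij}=\sum_{a:\,j(i,a)=j}s_{i,a},\qquad\tau_j=\lambda_j+\sum_{i<j}\sigma_{ij}\tau_i.$$
Note that $\tau_j$ depends only on the coordinates in $\Delta_1,\dots,\Delta_{j-1}$. We claim that
$$\Lambda_\mu\big(e^{\langle\lambda,X\rangle}\big)=\int_\Delta\ \prod_{i=1}^{n-1}\tau_i^{2k_i}.\tag{4}$$

We use the Hermite–Genocchi formula for divided differences (see [dB]). For a circle enclosing points $w_0,\dots,w_p$, which need not be distinct, it gives
$$\frac1{2\pi\sqrt{-1}}\oint\frac{e^{\tau z}\,dz}{\prod_{a=0}^p(z-w_a)}=\tau^p\int\exp\Big(\tau\sum_{a=0}^ps_aw_a\Big)\,ds_1\cdots ds_p,\tag{5}$$
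where the integral on the right is over the standard $p$-simplex.

Write the left side of (4) as an integral over $\Gamma$ using (2). By Fubini's theorem we may integrate in the order $Y_1,Y_2,\dots,Y_{n-1}$. We show by induction that the first $i-1$ integrations, each with its factor $1/2\pi\sqrt{-1}$, produce
$$\int_{\Delta_1\times\cdots\times\Delta_{i-1}}\ \prod_{h<i}\tau_h^{2k_h}\cdot\frac{\exp\Big(\sum_{j\geq i}\big(\lambda_j+\sum_{h<i}\sigma_{hj}\tau_h\big)z_j\Big)}{\prod_{h=i}^{n-1}\prod_{a=0}^{2k_h}\big(z_h-z_{j(h,a)}\big)}.\tag{6}$$

For $i=1$ this is the original integrand. In (6) the variable $Y_i$ appears only through $z_i=Y_i+z_{i+1}$, and the coefficient of $z_i$ in the exponent is $\tau_i$. As $Y_i$ runs round its circle, $z_i$ describes the circle with centre $z_{i+1}$ and radius $3^{-i}$. This encloses every $z_j$ with $j>i$, because
$$|z_j-z_{i+1}|\leq\sum_{h>i}3^{-h}<3^{-i}.$$
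So (5) applies with $p=2k_i$ and $\tau=\tau_i$. It removes the factors with $h=i$ from the denominator and replaces $e^{\tau_iz_i}$ by
$$\tau_i^{2k_i}\int_{\Delta_i}\exp\Big(\tau_i\sum_{j>i}\sigma_{ij}z_j\Big).$$
The result is (6) with $i+1$ in place of $i$. When $i=n$ the denominator in (6) is an empty product and the exponent is a multiple of $z_n=0$. This proves (4).

By homogeneity, only the term of degree $2|\mu|$ in $e^{\langle\lambda,X\rangle}$ contributes to the left side of (4). Hence
$$\Lambda_\mu\big(\langle\lambda,X\rangle^{2|\mu|}\big)=(2|\mu|)!\int_\Delta\Big(\prod_{i=1}^{n-1}\tau_i^{k_i}\Big)^2\ \geq\ 0.\tag{7}$$

Suppose now that $\mu$ is admissible and $\lambda_1\neq0$. The integral in (7) is positive provided that no $\tau_i$ with $k_i>0$ vanishes identically on $\Delta$. We have $\tau_1=\lambda_1\neq0$, which settles the case where $k_i=0$ for all $i\geq2$.

In the other case $\mu_{1j}>0$ for all $j\geq2$. Let $2\leq i\leq n-1$, and fix the coordinates in $\Delta_2,\dots,\Delta_{n-1}$. The simplex $\Delta_1$ has a vertex at which $\sigma_{1i}=1$ and a vertex at which $\sigma_{1n}=1$. At both vertices $\sigma_{1h}=0$ for $2\leq h<i$, so $\tau_1,\dots,\tau_{i-1}$ take the same values at the two. The two values of $\tau_i$ therefore differ by $\lambda_1$, and $\tau_i$ is not identically zero. $\Box$

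Theorem 4 is trivial for $k=0$, and for $k>N$ it is Theorem 6(i). The remaining cases follow from the next proposition, since Proposition 7 then gives
$$[P]\,[R]=\Lambda(PR)\,\eta_0\neq0.$$

**PROPOSITION 9.** *Let $1\leq k\leq N$. There is a symmetric homogeneous polynomial $R$ of degree $2N-2k$ such that $\Lambda(PR)>0$ for every non-zero symmetric moment form $P$ of degree $2k$. When $k=N$ one can take $R=1$.*

**Proof:** Choose an admissible $\mu$ with $|\mu|=k$ and $0\leq\mu_{ij}\leq g-1$ for all $i<j$. If $k\leq(n-1)(g-1)$ this can be done using only the entries $\mu_{1j}$. Otherwise put $\mu_{1j}=g-1$ for all $j\geq 2$ and distribute the remainder among the other entries, which is possible because $k\leq\binom n2(g-1)$.

Regard $\mu$ as a function on unordered pairs, so that $S_n$ acts on it. As all the exponents in $Q_\mu$ are even, permuting the variables permutes the polynomials $Q_{w\mu}$. Each of them divides $\mathcal D^{2g-2}$. So
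$$R=\frac1{n!}\sum_{w\in S_n}\frac{\mathcal D^{2g-2}}{Q_{w\mu}}$$
is a symmetric homogeneous polynomial of degree $2N-2k$, equal to $1$ when $k=N$.

Let $P$ be given by (1). Then
$$\Lambda(PR)=\frac1{n!}\sum_{w\in S_n}\int_{\mathbf t}\Lambda_{w\mu}\big(\langle\lambda,X\rangle^{2k}\big)\,d\pi(\lambda),$$
and by Proposition 8 every integrand is non-negative.

Suppose that $\Lambda(PR)=0$. The term with $w=1$ then shows that $\lambda_1=0$ for $\pi$-almost all $\lambda$. Let $v_i\in\mathbf t$ be the orthogonal projection of the $i$-th standard basis vector of $\mathbf R^n$, so that $\langle\lambda,v_i\rangle=\lambda_i$. By the symmetry of $P$,
$$\int\lambda_i^{2k}\,d\pi=P(v_i)=P(v_1)=\int\lambda_1^{2k}\,d\pi=0$$
for every $i$. Hence $\pi$ is concentrated at the origin and $P=0$, contrary to hypothesis. $\Box$

## 4 Pontryagin classes: Proofs of Theorems 1 and 2

By [E, Lemma 17] the total Pontryagin class of $\mathcal M$ is
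$$p(\mathcal M)=\Big[\prod_{i<j}\big(1+(X_i-X_j)^2\big)^{2g-2}\Big].\tag{8}$$

**Proof of Theorem 1:** On $\mathbf t$ we have $\sum_{i<j}(X_i-X_j)^2=n|X|^2$, so
$$p_1(\mathcal M)=2n(g-1)\big[\,|X|^2\,\big]=-4n(g-1)\,a_2.$$
If $\pi$ is the standard Gaussian measure on $\mathbf t$, then
$$\int_{\mathbf t}\langle\lambda,X\rangle^{2k}\,d\pi(\lambda)=1\cdot3\cdots(2k-1)\,|X|^{2k}.$$
Thus $|X|^{2k}$ is a non-zero symmetric moment form, and the first assertion follows from Theorem 4. By (8) and Proposition 7, the degree $4N$ part of the Pontryagin ring is contained in the line spanned by $\eta_0$. This gives the second assertion. $\Box$

Theorems 2 and 3 both use the following source of moment forms.

**LEMMA 10.** *Let $\rho$ be an even probability density on $\mathbf R$ such that $\phi(x)=\int e^{tx}\rho(t)\,dt$ converges for $x$ near $0$. Then for every $k\geq 0$ the homogeneous component of degree $2k$ of*
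$$\prod_{i<j}\phi(X_i-X_j)^{2g-2}$$
*is a non-zero symmetric moment form.*

**Proof:** The product is symmetric because $\phi$ is even. Take independent random variables $t_{ijc}$ with density $\rho$, for $i<j$ and $1\leq c\leq2g-2$. With $e_1,\dots,e_n$ the standard basis of $\mathbf R^n$, let $\pi$ be the distribution of
$$\lambda=\sum_{i<j}\sum_c t_{ijc}(e_i-e_j)\in\mathbf t.$$
For $X$ near $0$ the product equals $\int e^{\langle\lambda,X\rangle}d\pi(\lambda)$. Its component of degree $2k$ is therefore
$$\frac1{(2k)!}\int\langle\lambda,X\rangle^{2k}\,d\pi(\lambda).$$
This is non-zero because $\pi$ is not concentrated at the origin. $\Box$

**Proof of Theorem 2:** By (8), the class $(-1)^k\bar p_k$ corresponds to the component of degree $2k$ of
$$\prod_{i<j}\big(1-(X_i-X_j)^2\big)^{-(2g-2)}.$$
Since
$$\frac1{1-x^2}=\int_{\mathbf R}e^{tx}\,\tfrac12e^{-|t|}\,dt\qquad(|x|<1),$$
Lemma 10 and Theorem 4 show that $\bar p_k\neq0$ exactly when $k\leq N$.

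Let $\nu$ be the normal bundle of an immersion of $\mathcal M$ in Euclidean space. Then $p_N(\nu)=\bar p_N\neq0$, so $\nu$ has rank at least $2N$. If the rank is exactly $2N$, then $p_N(\nu)$ is the square of the Euler class of the oriented bundle $\nu$, and this Euler class is zero for an embedding [MS, §§11, 15]. So an embedding has codimension at least $2N+1$. $\Box$

Now consider the twisted character variety
$$\mathcal B=\Big\{(A_1,B_1,\dots,A_g,B_g)\in SL_n(\mathbf C)^{2g}:\ \prod_{i=1}^g[A_i,B_i]=e^{2\pi\sqrt{-1}\,d/n}I\Big\}\Big/PGL_n(\mathbf C).$$
It is a smooth affine variety of complex dimension $2(n^2-1)(g-1)$. The use of dual Chern classes to obstruct embeddings of Stein manifolds is due to Forster [F].

**COROLLARY 11.** *The variety $\mathcal B$ has no holomorphic immersion in $\mathbf C^{q-1}$. The least $e$ for which $\mathcal B$ has a proper holomorphic embedding in $\mathbf C^e$ satisfies*
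$$(3n+2)(n-1)(g-1)+1\ \leq\ e\ \leq\ (3n+3)(n-1)(g-1)+1.$$

**Proof:** By [NS] the unitary representations form a copy of $\mathcal M$ inside $\mathcal B$. At such a representation the tangent spaces to $\mathcal M$ and $\mathcal B$ are the first cohomology groups of $\Sigma$ with coefficients in the adjoint local systems with fibres $\mathfrak{su}(n)$ and $\mathfrak{sl}_n(\mathbf C)$. Hence $T\mathcal B|_{\mathcal M}\cong T\mathcal M\otimes\mathbf C$.

If $\nu$ is the normal bundle of a holomorphic immersion of $\mathcal B$ in affine space, it follows that $c_{2N}(\nu)$ restricts on $\mathcal M$ to $(-1)^N\bar p_N\neq0$. So $\nu$ has complex rank at least $2N$. For a proper embedding the top Chern class of $\nu$ is its Euler class, which vanishes, so the rank is at least $2N+1$.

The upper bound is the theorem of Eliashberg and Gromov [EG] that a Stein manifold of even complex dimension $m$ embeds properly in $\mathbf C^{3m/2+1}$. $\Box$

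**Remark 12.** When $n=3$ the constant relating $p_1^N$ to $\eta_0$ has a closed form. Put $m=g-1$ and $S=Y_1^2+Y_1Y_2+Y_2^2$, so that $N=3m$ and $p_1=4m[S]$. With $t=Y_2/Y_1$, the number $\Lambda(S^{3m})$ is the coefficient of $t^{2m}$ in
$$\frac{(1+t+t^2)^{3m}}{(1+t)^{2m}}=\sum_{j=0}^{3m}\binom{3m}{j}t^{2j}(1+t)^{m-j}.$$
Only $j=m$ contributes, and so
$$p_1(\mathcal M(3,d))^{3m}=(4m)^{3m}\binom{3m}{m}\,\eta_0.$$

## 5 The Hilbert polynomial: Proof of Theorem 3

Let $\theta=c_1(\Theta)$, and let $\delta=(n^2-1)(g-1)$ be the complex dimension of $\mathcal M$. The canonical bundle of $\mathcal M$ is $\Theta^{-2}$ [Ra], so the Todd class is $e^{\theta}\hat A(\mathcal M)$. Writing $\hat A_k\in H^{4k}(\mathcal M)$ for the components of $\hat A(\mathcal M)$, the Riemann–Roch theorem gives
$$\chi(\mathcal M,\Theta^l)=\sum_{0\leq 2k\leq\delta}\frac{(l+1)^{\delta-2k}}{(\delta-2k)!}\int_{\mathcal M}\theta^{\delta-2k}\hat A_k.$$
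By (8) and Theorem 6(i) we have $\hat A_k=0$ for $k>N$. Since $\delta-2N=(n-1)(g-1)$, Theorem 3 is equivalent to the following proposition.

**PROPOSITION 13.** $\displaystyle\int_{\mathcal M}\theta^{(n-1)(g-1)}\hat A_N\neq0.$

**Proof:** By (8),
$$\hat A(\mathcal M)=\Big[\prod_{i<j}\Big(\frac{(X_i-X_j)/2}{\sinh((X_i-X_j)/2)}\Big)^{2g-2}\Big].$$
Hence $(-1)^N\hat A_N=[P]$, where $P$ is the component of degree $2N$ of the same product with $\sin$ in place of $\sinh$. Now
$$\frac{x/2}{\sin(x/2)}=\int_{\mathbf R}e^{tx}\,\frac{\pi}{2\cosh^2(\pi t)}\,dt\qquad(|x|<2\pi),$$
so by Lemma 10, $P$ is a non-zero symmetric moment form. Proposition 9 gives $\Lambda(P)>0$, and Proposition 7 gives
$$\hat A_N=(-1)^N\Lambda(P)\,\eta_0.$$
Finally $\theta$ is a non-zero multiple of $f_2$, and $\int_{\mathcal M}\eta_0f_2^{(n-1)(g-1)}\neq0$ by Proposition 7. $\Box$
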